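# Exponentially many isospectral granular chains without grounding springs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study precompressed chains of Hertzian spheres, made of one material and held between flat walls. The known construction of isospectral chains is local and attaches beads to the ground by springs whose stiffnesses may turn out negative. We make this construction global, determine exactly when the springs are nonnegative, and show that every simple positive spectrum is realizable. We then remove the springs altogether. Our main result is that, for large $n$, there are $2^{n/2-o(n)}$ chains of $n$ beads with exactly the same eigenfrequencies and with all radii arbitrarily close to one. Without a restriction on the radii, a spectrum can be shared by exactly $n!$ chains, which is optimal among nondegenerate chains up to an exponential factor.

## I. Introduction

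Granular chains are a standard setting for controlling elastic waves, because their response can be tuned through the precompression and the bead sizes [1]. A basic design question, in the spirit of Kac [2], is how many different chains can have the same eigenfrequencies. Spring-mass systems with independent masses and stiffnesses come in continuous isospectral families [3]. In a granular chain, the $n$ radii fix both the masses and the stiffnesses, so there are only as many parameters as frequencies.

Chaunsali, Xu, Yang and Kevrekidis [4] gained extra parameters by adding grounding springs. They proved that a chain then lies in a local isospectral family, and they left open when the resulting springs are positive.

The closest counting results concern diagonal perturbations of a fixed matrix. Friedland [5] showed that a generic spectrum arises from $n!$ complex perturbations, and Cobb, Faust and Kretschmer [6] characterized the matrices that admit no nonzero isospectral one. Uniqueness of real perturbations is studied in [7,8]. These results do not provide many real solutions near a uniform system. We are not aware of earlier isospectral ungrounded Hertzian chains other than mirror images.

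Section II sets up the model. Section III answers the positivity question of [4]. Section IV treats ungrounded chains and contains the main result, Theorem 3. Section V concludes, and the lemmas are proved in the Appendix.

## II. Theoretical setup

We use the model of [4]. Put $N=n+1$, $\kappa_j=1/r_j$ and $\kappa_0=\kappa_N=0$. In suitable units the masses and linearized contact stiffnesses are
$$m_j=r_j^3,\qquad K_j=\frac1{s_j},\qquad s_j=\Big(\frac{\kappa_{j-1}+\kappa_j}{2}\Big)^{1/3}.$$
With grounding springs $\gamma_j$, the displacements obey
$$m_j\ddot q_j=K_j(q_{j-1}-q_j)-K_{j+1}(q_j-q_{j+1})-\gamma_jq_j,\qquad q_0=q_N=0,$$
or $M\ddot q+Bq=0$. The *spectrum* is the set of squared frequencies, that is, the eigenvalues of $H=M^{-1/2}BM^{-1/2}$.

A chain is *ungrounded* if all $\gamma_j=0$. It is then *nondegenerate* if the map from radii to spectra is a local diffeomorphism at that chain. Mirror images are counted separately.

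The spectrum of an ungrounded chain is the zero set of $\chi(\lambda)=q_N$, where
$$q_0=0,\quad F_1=1,\qquad q_j=q_{j-1}+s_jF_j,\qquad F_{j+1}=F_j-\lambda m_jq_j. \tag{1}$$
The polynomial $\chi=\det(B-\lambda M)\prod_js_j$ is invariant under reflection of the chain.

## III. Isospectral chains with grounding springs

Let $n\ge2$, and let $H$ be symmetric tridiagonal with diagonal entries $\alpha_j>0$ and off-diagonal entries $-b_j<0$. A chain with this matrix must satisfy
$$b_j=2^{1/3}(\kappa_j\kappa_{j+1})^{3/2}(\kappa_j+\kappa_{j+1})^{-1/3}.$$
The right side increases from $0$ to $\infty$ in each curvature. Hence $\kappa_1=\tau$ determines every $\kappa_j(\tau)$. Each is a diffeomorphism of $(0,\infty)$, increasing for odd $j$ and decreasing for even $j$.

The diagonal equations read $\alpha_j=\alpha_j^0(\tau)+\gamma_j\kappa_j^3$, where
$$\alpha^0_j=b_{j-1}(\kappa_j/\kappa_{j-1})^{3/2}+b_j(\kappa_j/\kappa_{j+1})^{3/2},$$
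and the missing term at $j=1,n$ is replaced by $2^{1/3}\kappa_j^{8/3}$. The function $\alpha_j^0$ is also a diffeomorphism of $(0,\infty)$, monotone in the same direction as $\kappa_j$. Let $\tau_j$ solve $\alpha^0_j(\tau)=\alpha_j$, and let $\tau_*$ solve $\alpha^0_1(\tau)+\gamma_1\tau^3=\alpha_1$.

**Theorem 1.** Fix $\gamma_1\ge0$.

(a) Exactly one choice of positive radii and real $\gamma_2,\dots,\gamma_n$ gives $H$, and it depends smoothly on $H$. All the springs are nonnegative if and only if
$$\max_{j\text{ even}}\tau_j\le\tau_*\le\min_{j\text{ odd}}\tau_j .$$

(b) Any $n$ distinct positive numbers form the spectrum of an $(n-1)$-parameter family of chains with $\gamma_2,\dots,\gamma_n>0$.

*Proof.* (a) The first diagonal equation forces $\tau=\tau_*$. The others give $\gamma_j=(\alpha_j-\alpha_j^0(\tau_*))/\kappa_j^3$, and monotonicity gives the criterion.

(b) Take $\kappa_2=\dots=\kappa_n=\eta$, with unknowns $\kappa_1,\alpha_2,\dots,\alpha_n$. As $\eta\to0$, $H$ tends, in $C^1$ with respect to the unknowns, to a diagonal matrix whose first entry is a diffeomorphism of $\kappa_1\in(0,\infty)$. The implicit function theorem realizes the given spectrum for small $\eta$. Moreover $\gamma_j=\alpha_j\eta^{-3}-O(\eta^{-1/3})>0$. By (a), positivity persists on an open subset of the $(n-1)$-dimensional manifold of isospectral matrices [4, Lemma 1]. ∎

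## IV. Isospectral chains without grounding springs

### A. Widely separated spectra

**Theorem 2.** (a) No spectrum belongs to more than $5^{2n+1}n!$ nondegenerate ungrounded chains.

(b) Choose $\lambda_1>\dots>\lambda_n>0$ successively, each sufficiently small given the preceding ones. Then exactly $n!$ ungrounded chains have this spectrum, and all are nondegenerate.

*Proof.* (a) By (1), the coefficient $c_i$ of $\lambda^i$ in $\chi$ has degree at most $4i+1$ in the variables $r_j,s_j$. The spectrum prescribes the ratios $c_i/c_0$. Each of the $n+1$ relations defining the $s_j$ has degree at most $5$ after clearing denominators. Bézout's theorem bounds the number of isolated solutions by $5^{n+1}\prod_i(4i+1)\le5^{2n+1}n!$.

(b) We show inductively that every subset $\Lambda$ of the numbers chosen so far belongs to exactly $|\Lambda|!$ chains, all nondegenerate. For one bead, $\lambda=2^{4/3}\kappa^{8/3}$. Now let $|\Lambda|=p-1\ge1$, and consider chains with spectrum $\Lambda\cup\{\lambda\}$ as $\lambda\to0$.

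The curvatures stay bounded, since the largest one gives a diagonal entry at least $2\kappa^{8/3}$. The matrix $H$ extends continuously to vanishing curvatures. A bead with $\kappa_j=0$ contributes a zero eigenvalue and acts as a flat wall for its neighbors. Every limit therefore has exactly one such bead, and the two remaining subchains divide $\Lambda$ between them. The number of these configurations is
$$\sum_{j=1}^p\binom{p-1}{j-1}(j-1)!\,(p-j)!=p!.$$

Near each one, $M^{-1}B$ is smooth in $\nu=\kappa_j^{1/3}$ and the other curvatures. Since $\det B=\prod K_i\sum s_i$, the smallest eigenvalue is $\nu^\ell$ times a smooth positive function, with $\ell=8$ for an end bead and $\ell=9$ otherwise. Its $\ell$-th root and the other eigenvalues have an invertible block-triangular Jacobian. Each configuration thus yields exactly one chain for small $\lambda>0$, and that chain is nondegenerate. ∎

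### B. Nearly uniform chains

Theorem 2(b) needs extreme size contrasts. Our main result needs none.

**Theorem 3.** There are constants $C,n_0$ with the following property. For every $n\ge n_0$ and every $\varepsilon>0$, there is a nonempty open set of spectra, each shared by at least
$$2^{\,n/2-Cn^{19/20}}$$
nondegenerate ungrounded chains whose radii all lie in $(1-\varepsilon,1+\varepsilon)$.

An antisymmetric change of the radii affects the spectrum only at second order. We will show that this effect is nearly a list of squares of suitable Fourier coefficients, so that their signs are almost free.

Write $r_j=e^{u_j}$, $k=\lfloor n/2\rfloor$ and $\chi_0=\chi|_{u=0}$. Throughout, $e$ is a symmetric vector ($e_{N-j}=e_j$) and $h$ is an antisymmetric one. With derivatives taken at $u=0$, reflection invariance gives $D\chi[h]=0$. Define
$$Le=D\chi[e],\qquad Q(h)=\tfrac12D^2\chi[h,h],\qquad \Phi(c,e,h)=c\chi_0+Le+Q(h).$$
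Thus $\Phi$ maps $\mathbb R^N$ to the polynomials of degree at most $n$, which we norm by the maximum on $[0,4]$.

Our reference point is $h^0=(\frac12,0,\dots,0,-\frac12)$. By reflection, $Rh:=DQ(h^0)h$ equals $\partial_{u_1}D\chi[h]$.

Below, $n$ is large and $C$ denotes constants independent of $n$. *Polynomially bounded* means bounded by $n^C$. A *finite-rank term* is a polynomially bounded linear map of rank at most $C$.

Put $\lambda=2-2x$, $x=\cos\theta$, $z=e^{i\theta}$, $s=2^{-1/3}$, $t=1-s$, and
$$a(z)=s+tz,\qquad \varphi(\theta)=\arg a,\qquad p(x)=|a|^2=s^2+t^2+2stx,$$
$$\omega(x)=1-2s-32s^2+(4s+28s^2)x+4s^2x^2,$$
$$\Delta(x)=\tfrac12[\omega(x)p(-x)+\omega(-x)p(x)]\approx-13.9522-5.1214x^2,\qquad \mu(\theta)=\frac{\Delta(x)\sin\theta}{3p(x)p(-x)} .$$
In particular $|\mu|\asymp\sin\theta$. We use the transforms
$$\hat e(\theta)=\sum_je_j\cos(N-2j)\theta,\qquad \hat h(\theta)=\sum_jh_j\sin(N-2j)\theta,$$
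$$f^\sharp(\theta)=\frac{3(1+x)f(\lambda)}{(9+x)p(x)},\qquad f^\flat(\theta)=f^\sharp(\theta)-(-1)^Nf^\sharp(\pi-\theta).$$
Finally, let $w(\theta)=(9+x)\tan(\theta/2)$ and
$$W(\theta)=w(\theta)e^{-2i\varphi(\theta)}+w(\pi-\theta)e^{2i\varphi(\pi-\theta)},\qquad \delta=\arg W .$$
Multiplying $W$ by $\sin\theta$ shows that $|W|\asymp1/\sin\theta$ and that $\delta$ is smooth on $[0,\pi]$. Also $\delta(0)=0$, $\delta(\pi-\theta)=-\delta(\theta)$ and $|\delta|\le2\arcsin(t/s)<0.53$. Define nodes by
$$N\theta_l+\delta(\theta_l)=(l-\tfrac12)\pi,\qquad 1\le l\le N. \tag{2}$$
They satisfy $\theta_{N+1-l}=\pi-\theta_l$ and $\sin\theta_l\ge1/(Cn)$.

**Lemma 1.** (i) Trigonometric polynomials $T$ of degree at most $n$ satisfy $\sum_{l,\pm}|T(\pm\theta_l)|^2\asymp n\|T\|_{L^2}^2$.

(ii) The maps $f\mapsto(f^\sharp(\theta_l))_{l\le N}$, $e\mapsto(\hat e(\theta_l))_{l\le n-k}$ and $h\mapsto(\hat h(\theta_l))_{l\le k}$ have polynomially bounded inverses.

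(iii) For $l,m\le k$, we have $\frac2n\sum_j\sin(N-2j)\theta_l\,\sin(N-2j)\theta_m=\mathbf 1_{l=m}+O(1/n)$.

**Lemma 2.** At the nodes, up to finite-rank terms,
$$(Le)^\sharp=-\hat e,\qquad (Le)^\flat=0,\qquad (Rh)^\flat=\mu\hat h.$$
Moreover, for $m\le k$,
$$Q(h)^\flat(\theta_m)=\tfrac16(-1)^{m-1}|W(\theta_m)|\,\hat h(\theta_m)^2+V_m(h)+\rho_m(h).$$
Here $V$ is a polynomially bounded quadratic map into a fixed subspace of dimension at most $C$. The remainder $\rho_m$ is a sum of at most $C$ terms
$$\operatorname{Re}\Big[\nu_m\sum_{j=1}^n\ell_j(h)\ell'_j(h)e^{2ij\theta_m}\Big],\qquad|\nu_m|\le C/\sin\theta_m .$$
Each of $\ell_j,\ell_j'$ is one of $h_j$, $h_{j\pm1}$, $h_1$, $h_1+\dots+h_j$, with $h_0=h_N=0$.

**Lemma 3.** The map $(c,e,h)\mapsto c\chi_0+Le+Rh$ has a polynomially bounded inverse.

(See the Appendix for proofs.)

*Proof of Theorem 3.*

**Step 1: coordinates.** Put $d_m=3(-1)^{m-1}\mu(\theta_m)/|W(\theta_m)|$, so that $|d_m|\asymp\sin^2\theta_m$. Parametrize antisymmetric vectors by $\xi\in\mathbb R^k$ through
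$$h_j=\frac2n\sum_{l\le k}d_l\xi_l\sin(N-2j)\theta_l .$$
Up to diagonal scaling, this is the transpose of the last map in Lemma 1(ii). By Lemma 1(iii),
$$\hat h(\theta_m)=d_m\xi_m+(G\xi)_m,\qquad |G_{ml}|\le C/n.$$
The remaining inputs are $\zeta_l=n^{-C_0}\hat e(\theta_l)$ for $l\le n-k$, and $\zeta_{N-k}=n^{-C_0}c$. The outputs are
$$Y_m=\frac{f^\flat(\theta_m)}{\mu(\theta_m)d_m}\quad(m\le k),\qquad Z_l=-n^{-C_0}f^\sharp(\theta_l)\quad(l\le N-k).$$
Choose $C_0$ so that $Q$, $DQ$ and $R$ contribute at most $1/n$ to each $Z$ entry when $|\xi|_\infty\le3$. These coordinate changes and their inverses are polynomially bounded. Lemma 2 gives
$$\Phi=\big((\tfrac12\xi_m^2+\mathcal R_m(\xi))_{m\le k},\ \zeta+O(1/n)\big)+v(\xi,\zeta), \tag{3}$$
where $v$ is polynomially bounded with values in a fixed subspace of dimension at most $C$, and
$$\mathcal R_m=\frac{2d_m\xi_m(G\xi)_m+(G\xi)_m^2}{2d_m^2}+\frac{\rho_m}{\mu(\theta_m)d_m}.$$

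**Step 2: the remainder.** Let the $\xi_m$ be independent, with density $|\xi|/3$ on $1\le|\xi|\le2$. Each of the forms $\ell_j,\ell'_j,(G\xi)_m$ has coefficients $O(1/n)$ in $\xi$. For the partial sums this uses $|\sum_{i\le j}\sin(N-2i)\theta_l|\le1/\sin\theta_l$. Their second and fourth moments are therefore $O(n^{-1})$ and $O(n^{-2})$.

For $S_m=\sum_j\ell_j\ell'_je^{2ij\theta_m}$, Lemma 1(i) yields
$$\mathbb E\sum_m|S_m|^2\le Cn\sum_j\mathbb E(\ell_j\ell_j')^2\le C,\qquad \mathbb E\sum_{m,l}|\partial_{\xi_l}S_m|^2\le Cn\sum_{j,l}n^{-3}\le C .$$
The numerators involving $G\xi$ satisfy the same bounds directly. The remaining weights in $\mathcal R_m$ are at most $C\theta_m^{-4}$.

Call $m$ an *edge index* if $\theta_m<n^{-1/10}$. There are $O(n^{9/10})$ edge indices, and their rows are polynomially bounded. By Markov's inequality, there is a compact set $\Xi$ of probability at least $1/2$ on which the other rows satisfy
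$$\|\mathcal R\|_2+\|D\mathcal R\|_{HS}\le Cn^{2/5}. \tag{4}$$

**Step 3: the Jacobian.** Call a matrix $\Theta$ *admissible* if it is the sum of a polynomially bounded matrix of rank $O(n^{9/10})$ and a matrix of Hilbert–Schmidt norm $O(n^{2/5})$. All but $O(n^{9/10})$ of its singular values are then at most $1/2$, and these have sum $O(n^{9/10})$. With $A=Cn^{9/10}\log n$, Weyl's inequalities give
$$\log|\det(I+\Theta)|\le A.$$
If $(I+\Theta)^{-1}$ is polynomially bounded, they also give $\log|\det(I+\Theta)|\ge-A$.

The Jacobian $J(\xi)=D\Phi$ is affine in $\xi$ and independent of $\zeta$. For $\xi\in\Xi$, (3) and (4) show that $J(\xi)-\operatorname{diag}(\xi,1,\dots,1)$ is admissible. Let $\xi^0$ correspond to $h^0$. By Lemmas 1(iii) and 2, $J(\xi^0)-I$ is admissible. By Lemma 3, $J(\xi^0)^{-1}$ is polynomially bounded.

For $\xi\in\Xi$ consider
$$\mathcal D(\tau)=\frac{\det J\big((1-\tau)\xi^0+\tau\xi\big)}{\prod_m(1-\tau+\tau\xi_m)}$$
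on the complex domain $|\tau-\frac12|<1$, $\operatorname{dist}(\tau,[\frac13,\frac12])>\frac1{10}$. This domain is connected and contains $0$ and $1$. Each factor of the denominator has modulus at least $1/5$ there. Hence $\log|\mathcal D|\le A$ throughout, and $\log|\mathcal D(0)|\ge-A$.

The three-circle theorem and Cartan's estimate [9, Lecture 11] imply that, for small $\eta$, such a holomorphic function satisfies
$$\log|\mathcal D|\ge-CA\log(1/\eta) \tag{5}$$
on at least half of $[1,1+\eta]$. By Fubini's theorem, for one such $\tau$, (5) holds on a compact set $\Xi'\subset\Xi$ of probability at least $1/5$.

Take $\eta=n^{-C_1}$ with $C_1$ large. Replacing $\xi$ by $(1-\tau)\xi^0+\tau\xi$ then changes $\Phi$ by at most $1/n$, and the denominator of $\mathcal D$ is at least $\frac12\prod|\xi_m|$ in modulus. Put
$$X=\big((1-\tau)\xi^0+\tau\Xi'\big)\times[-1,1]^{N-k}.$$
Since $\int_{\Xi'}\prod|\xi_m|\,d\xi\ge3^k/5$, we obtain
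$$\int_X|\det D\Phi|\ge3^k\,2^{N-k}\exp(-Cn^{9/10}\log^2n). \tag{6}$$

**Step 4: the image.** Cover the possible values of $v$ in (3) by $n^C$ cubes of side $1/n$. Within each cube, up to a translation:

- the $Z$ coordinates lie in intervals of length $2+O(1/n)$;
- the edge coordinates $Y_m$ lie in intervals of length $n^C$;
- the other coordinates satisfy $\sum_m\operatorname{dist}(Y_m,[\frac12,2])\le Cn^{9/10}$, by (4).

For any $b>0$, the last condition defines a set of volume at most $e^{Cbn^{9/10}}(\frac32+\frac2b)^k$. This follows by integrating $\exp(-b\sum_m\operatorname{dist}(Y_m,[\frac12,2]))$. Taking $b=n^{1/20}$ gives
$$\operatorname{vol}\Phi(X)\le(3/2)^k\,2^{N-k}\exp(Cn^{19/20}). \tag{7}$$
By (6), (7), the area formula and Sard's theorem, some regular value $f$ of $\Phi$ has at least $2^k\exp(-Cn^{19/20})$ preimages.

**Step 5: exact isospectrality.** As $\epsilon\to0$,
$$\epsilon^{-2}\big[(1+\epsilon^2c)\,\chi|_{u=\epsilon h+\epsilon^2e}-\chi_0\big]\longrightarrow\Phi(c,e,h)$$
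in $C^1$ on bounded sets. For small $\epsilon$, each preimage therefore continues to a nondegenerate solution of $(1+\epsilon^2c)\chi=\chi_0+\epsilon^2f$. The corresponding chains all have the zeros of $\chi_0+\epsilon^2f$ as their spectrum. They are distinct, because $(e,h)$ determines $c$, and their radii tend to one. Nondegeneracy extends the count to all nearby spectra. ∎

**Remark 1.** After eliminating $(c,e)$, the system $\Phi=f$ consists of $k$ quadratic equations. It has at most $2^k$ nondegenerate solutions, so the exponent $n/2$ is optimal in this scaling.

**Remark 2.** Changing the precompression rescales all stiffnesses equally, so these chains are isospectral at every precompression. The force transmitted from the first bead to the far wall has gain $s_1/\chi(\lambda)$. Their transmission gains are therefore exactly proportional.

## V. Conclusions and future challenges

Grounding springs give access to every simple positive spectrum, under an exact positivity criterion. They are not needed for isospectrality: exponentially many ungrounded chains, all nearly uniform, can share their frequencies.

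Our proof does not give an explicit $n_0$, and it concerns suitably chosen spectra near that of the uniform chain. It would be interesting to know whether factorial counts occur at bounded size contrast, and whether nonlinear frequency shifts distinguish these chains.

## Appendix: Proofs of the lemmas

### Proof of Lemma 1

(i) We use the Taylor argument of Duffin and Eachus [10]. On the $2N$ equally spaced points $\pm(l-\frac12)\pi/N$, the sum of $|T|^2$ is $2N$ times its mean. The nodes differ from these points by at most $0.53/N$. Taylor expansion and $\|T^{(i)}\|\le N^i\|T\|$ bound the change in the vector of samples by $e^{0.53}-1<0.7$ times its norm.

(ii) The claim for $f$ follows from (i). The functions $\hat e$ and $\hat h/\sin\theta$ are polynomials in $x$ of definite parity, with degrees at most $n-1$ and $n-2$. Parity gives their values at all but at most one and two nodes, respectively. Multiply by the linear factors vanishing at the missing nodes and apply (i). Dividing by these factors costs a power of $n$, by Markov's inequality for derivatives.

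(iii) The expression equals $\frac1n[D_n(\theta_l-\theta_m)-D_n(\theta_l+\theta_m)]$, where $D_n(\theta)=\sin n\theta/\sin\theta$. By (2), $n\theta_l=(l-\frac12)\pi-g(\theta_l)$ with $g(\theta)=\theta+\delta(\theta)$. This function is Lipschitz, with $g(0)=0$ and $g(\pi/2)=\pi/2$. Hence both $D_n$ terms are bounded, except for $D_n(0)=n$. ∎

### Proof of Lemma 2

Place mass $j$ at $y=j$ and spring $j$ at $y=j-\frac12$. Let $\epsilon_y$ be the change in $m_j$ or $s_j$ from the uniform chain. Put $\Psi=N\theta-2\varphi$ and $A_0=|a|/\cos(\theta/2)$. Put $\phi_y=y\theta-\varphi$ for springs and $\phi_y=y\theta-\varphi-\pi/2$ for masses.

Associate $F_j$ with spring $j$ and $\sqrt\lambda\,q_j$ with mass $j$. In the uniform chain this quantity is $A_0\cos\phi_y$. By (1), a change at $y$ alters the quantity at $y'>y$ by $-2\epsilon_y\tan(\theta/2)\sin(\phi_{y'}-\phi_y)$ times its value at $y$. It alters $\chi$ by $\epsilon_yA_0\cos(\Psi-\phi_y)$ times that value. Since $\chi$ is affine in each $\epsilon_y$, the product-to-sum formulas give, through second order,
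$$\begin{aligned}\frac{2(\chi-\chi_0)}{A_0^2}={}&\sum_y\epsilon_y[\cos\Psi+\cos(\Psi-2\phi_y)]\\&-\tan\frac\theta2\sum_{y<y'}\epsilon_y\epsilon_{y'}\big[\sin\Psi+\sin(\Psi-2\phi_y)-\sin(\Psi-2\phi_{y'})-\sin(\Psi-2\phi_{y'}+2\phi_y)\big].\end{aligned}\tag{8}$$

To first order, $u_j$ contributes $3u_j$ at $y=j$ and $-u_j/6$ at $y=j\pm\frac12$. The wall springs receive the extra amounts $(\frac16-\frac s3)u_1$ and $(\frac16-\frac s3)u_n$. Thus
$$(Le)^\sharp=-\hat e+\frac{8\cos\Psi}{9+x}\sum_je_j+\text{a term proportional to }e_1 .$$
This proves the claims about $L$, since $\hat e(\pi-\theta)=(-1)^N\hat e(\theta)$.

Now take $u=h$. The quadratic parts of $\epsilon_y$ involve only neighboring entries, so they give terms of type $V$ and $\rho$. In the double sum, the first sine gives type $V$. The next two give type $\rho$, up to type $V$, because partial sums of the $\epsilon_y$ are combinations of the listed forms $\ell_j$.

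The last sine contributes
$$\tan\frac\theta2\,\operatorname{Im}\Big[e^{i\Psi}\sum_{y<y'}\tilde\epsilon_y\tilde\epsilon_{y'}z^{-2(y'-y)}\Big],$$
where $\tilde\epsilon=\epsilon$ on springs and $\tilde\epsilon=-\epsilon$ on masses. Apart from the wall corrections, bead $j$ contributes $-(9+x)h_jz^{\pm2j}/3$ to $\sum\tilde\epsilon_yz^{\pm2y}$. The inner sum is therefore $(9+x)^2\mathcal A/9$, with
$$\mathcal A=\sum_{i<j}h_ih_jz^{-2(j-i)}+\frac12\sum_jh_j^2,$$
up to multiples of $\sum h_j^2$ and $\sum h_jh_{j+1}$ and wall terms containing a factor $h_1$. These corrections are again of type $V$ and $\rho$.

Hence the main part of $Q^\sharp$ is $\frac13w\operatorname{Im}(e^{i\Psi}\mathcal A)$. Since $\mathcal A(\pi-\theta)=\overline{\mathcal A(\theta)}$, the main part of $Q^\flat$ is $\frac13\operatorname{Im}(e^{iN\theta}W\mathcal A)$. At a node, $e^{iN\theta}W=i(-1)^{m-1}|W|$. Also $\operatorname{Re}\mathcal A=\hat h^2/2$. This proves the formula for $Q$.

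For $R$ we derive an exact identity. Write $\langle\Gamma\rangle=\Gamma(z)z^{-N}+\Gamma(1/z)z^N$. If only bead 1 is changed, then for $j\ge2$
$$q_j=\frac{a_L(z)z^{-j}-a_L(1/z)z^j}{1/z-z},\qquad a_L=s_1z(1-z)+(1-\lambda m_1s_1)\big(s_2z(1-z)+z^2\big),$$
and $6(1+x)\chi=\langle3(1+z)a_La/(1-z)\rangle$. At $u_1=0$ we have $a_L=a$, and its $u_1$-derivatives are
$$a_L'=\tfrac16(1-z)\beta,\qquad \beta=15s-(1+16s)z-sz^2,$$
$$a_L''=\tfrac19(1-z)\beta_2,\qquad \beta_2=57s+(1-49s)z-7sz^2 .$$
They satisfy $a(z)a_L'(1/z)-a(1/z)a_L'(z)=(1/z-z)\,\omega/6$.

First-order variation of (1) gives, for $2\le j\le n-1$,
$$6(1+x)\,\partial_{u_j}\chi=\big\langle8a_La-(9+x)a_L(1/z)a(z)z^{2j}\big\rangle .$$
For $j=2$ one must add $(\partial_{u_2}s_2+\frac16)\langle3(1+z)za(1-\lambda m_1s_1)\rangle$, where $\partial_{u_2}s_2+\frac16=-u_1/18+O(u_1^2)$. The derivatives for $j=1,n$ act on the left and right factors of $a_La$, respectively. Summing, we find
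$$6(1+x)(c\chi_0+Le+Rh)=\langle\Gamma\rangle-(9+x)\Big[2p\,e_*+\tfrac16(1/z-z)\,\omega\,h_*\Big]. \tag{9}$$
Here $e_*=\sum_{j=2}^{n-1}e_jz^{2j-N}$, $h_*=\sum_{j=3}^{n-2}h_jz^{2j-N}$, and, with $\sigma=\sum_{j=2}^{n-1}e_j$,
$$\Gamma=(1+z)\Big[\frac{3ca^2}{1-z}+8\sigma g_1+e_1g_2+h_1g_3+h_2g_4\Big],$$
$$g_1=\frac{a^2}{1+z},\qquad g_2=a\beta,\qquad g_3=\frac{a\beta_2}3-\frac{(1-z)\beta^2}{12},$$
$$g_4=-\frac{a\,(z+s(1-z)^2)}6-\frac{(1+18z+z^2)(1-z)z^2\omega}{12}.$$
Up to finite-rank terms, $h_*=-i\hat h$, so $(Rh)^\sharp=\omega\hat h\sin\theta/(6p)$. Since $\hat h(\pi-\theta)=-(-1)^N\hat h(\theta)$, we get $(Rh)^\flat=\mu\hat h$. ∎

### Proof of Lemma 3

Suppose $c\chi_0+Le+Rh=f$, and put $b=(8\sigma,e_1,h_1,h_2)$. At $\lambda=0$ we have $\chi=\sum s_j$, so
$$|c|\le C(\|f\|+|b|)/n. \tag{10}$$
Multiply (9) by $z^N$ and regard it as an identity in complex $z$, with $x=(z+1/z)/2$. Its left side is $O(\|f\|)$ on the unit disc, by the maximum principle. The term $z^{2N}\Gamma(1/z)$ is $O(z^2)$ at the origin and exponentially small in $n$ at fixed interior points. We eliminate $e_*$ and $h_*$ in three ways.

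1. Their contribution is $O(z^2)$ at the origin. This bounds $\Gamma(0)$ and $\Gamma'(0)$.
2. Their contribution vanishes at $z_1=4\sqrt5-9\approx-0.0557281$, where $x=-9$. This bounds $\Gamma(z_1)$.
3. Divide by $P=(9+x)p(x)$ and take the odd part in $z$. Since $z^Ne_*$ and $z^Nh_*$ are even, $e_*$ drops out and $h_*$ is multiplied by $\Delta$. The function $\Delta$ vanishes at the imaginary point $z_0\approx0.279300\,i$, where $P\approx5.16053-5.97469\,i$. This bounds $\operatorname{Im}[\Gamma(z_0)\overline{P(z_0)}]$.

Together with (10), these give $|\mathcal Mb|\le C\|f\|+o(1)|b|$ for a fixed $4\times4$ matrix $\mathcal M$. Its rows may be taken to be
$$\frac{g(0)}{s^2},\qquad g'(0),\qquad\frac{g(z_1)-g(0)-z_1g'(0)}{z_1^2},\qquad\operatorname{Im}\big[(1+z_0)g(z_0)\overline{P(z_0)}\big],$$
evaluated on $g=g_1,\dots,g_4$. Direct substitution gives, to three decimals,
$$\mathcal M=\begin{pmatrix}1&15&1/4&-1/4\\-0.302&-8.417&32.081&-1.709\\0.365&-3.447&-45.978&-14.756\\4.216&63.880&57.851&-0.678\end{pmatrix}.$$
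Eliminating the first column leaves, with entry errors below $0.02$,
$$\begin{pmatrix}-3.88&32.16&-1.78\\-8.93&-46.07&-14.66\\0.64&56.80&0.38\end{pmatrix}.$$
Its determinant is about $-2.5\times10^3$, and the rounding errors change it by less than $100$. Thus $\mathcal M$ is invertible, and $|b|+|c|\le C\|f\|$ for large $n$.

Applying $\flat$ to the equation and using (9) now bounds $\hat h$ at the nodes by $n^C\|f\|$. Applying $\sharp$ then bounds $\hat e$. Lemma 1(ii) completes the proof. ∎

## References

1. V. F. Nesterenko, *Dynamics of Heterogeneous Materials* (Springer, 2001).
2. M. Kac, Can one hear the shape of a drum?, Amer. Math. Monthly **73**, 1 (1966).
3. G. M. L. Gladwell, *Inverse Problems in Vibration*, 2nd ed. (Kluwer, 2004).
4. R. Chaunsali, H. Xu, J. Yang and P. G. Kevrekidis, Linear and nonlinear dynamics of isospectral granular chains, arXiv:1608.08275.
5. S. Friedland, Inverse eigenvalue problems, Linear Algebra Appl. **17**, 15 (1977).
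6. J. Cobb, M. Faust and A. Kretschmer, Inverse eigenvalue problems, Floquet isospectrality and the Hilbert–Chow morphism, arXiv:2601.09604.
7. J. Eakins et al., Ambarzumian-type problems for discrete Schrödinger operators, arXiv:2101.11773.
8. M. Hofmann and J. Kerner, Ambarzumian-type theorems for Hermitian matrices with applications, arXiv:2606.21589.
9. B. Ya. Levin, *Lectures on Entire Functions* (AMS, 1996).
10. R. J. Duffin and J. J. Eachus, Some notes on an expansion theorem of Paley and Wiener, Bull. Amer. Math. Soc. **48**, 850 (1942).
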